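# Horizontal Dirac operators with compact resolvent on Carnot manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every K-homology class of a closed Carnot manifold contains a spectral triple whose operator is a first order horizontal differential operator, whose Connes distance is exactly the Carnot–Carathéodory distance and whose spectral dimension is the Hausdorff dimension $Q$. This answers a question of Hasselmann and of Gimperlein and Goffeng. The operator is obtained by continuing the Hodge–Dirac operator of a subelliptic Laplacian along a full Fock space, so it acts on a bundle of infinite rank. We show that this is necessary. If the manifold is not Riemannian, a first order differential operator on a bundle of finite rank which recovers the distance has spectral dimension at least $Q+1$.

## 1 Introduction

Let $M$ be a closed connected manifold and let $H$ be a subbundle of $TM$ with a Euclidean metric. Put $H^0=0$, $H^1=H$ and $H^{j+1}=H^j+[H,H^j]$. We call $M$ a *Carnot manifold* if each $H^j$ is a subbundle and $H^j=TM$ for large $j$. Examples are contact manifolds and compact Lie groups with left-invariant Hörmander vector fields. The Carnot–Carathéodory distance $d$ is the infimum of the lengths of paths tangent to $H$. Mitchell [Mit] proved that its Hausdorff dimension is
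$$Q\overset{\rm def}{=}\sum_j j\,\operatorname{rank}(H^j/H^{j-1}).$$

A spectral triple over $M$ consists of a representation of $C(M)$ on a Hilbert space and a selfadjoint operator $D$ with compact resolvent. Smooth functions must preserve $\operatorname{dom}D$ and have bounded commutators with $D$. Following Connes [Con], such a triple has a class in K-homology, a distance and a spectral dimension:
$$d_D(x,y)\overset{\rm def}{=}\sup\big\{|f(x)-f(y)| : f\in C^\infty(M,\mathbb R),\ \|[D,f]\|\le1\big\},\qquad \dim D\overset{\rm def}{=}\limsup_{\Lambda\to\infty}\frac{\log N_D(\Lambda)}{\log\Lambda}.$$
Here $N_D(\Lambda)$ is the rank of $1_{[-\Lambda,\Lambda]}(D)$. The Dirac operator of a Riemannian spin manifold gives the fundamental class, the geodesic distance and the dimension.

In his thesis [Has], Hasselmann asked whether an operator of Dirac type can recover $d$ and $Q$ on a Carnot manifold. He proved that the horizontal Dirac operators on Clifford modules recover $d$ but are never hypoelliptic, and he found infinite-dimensional kernels on nilmanifolds. See also Kath and Ungermann [KaU].

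When $H$ has corank one, Gimperlein and Goffeng [GiG] constructed pseudodifferential spectral triples of dimension $Q$ whose distances converge to $d$. They asked whether $d$ itself comes from a spectral triple of dimension $Q$. More recently, Fries, Goffeng and Masters [FGM] associated *higher order* spectral triples with Rockland complexes.

If nothing is required of the operator, a direct sum meets both demands. One adds a small multiple of an operator from [GiG] to the triple of Christensen and Ivan [ChI], which recovers any compact metric from pairs of points. Hasselmann sets such discrete approximations aside. The problem we consider is to find a first order *differential* operator.

Our starting point is an idea of Arhancet [Arh]. On a compact Lie group, he replaces Clifford multiplication by the Hodge–Dirac operator
$$\begin{bmatrix}0&\nabla^*\\ \nabla&0\end{bmatrix} \tag{1.1}$$
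of the horizontal gradient $\nabla$. Its commutators give $d$. Its nonzero eigenvalues are counted by the Hilbert–Schmidt norm of the heat semigroup of $\Delta=\nabla^*\nabla$, which gives $Q$. However, $\ker\nabla^*$ is infinite-dimensional, so the resolvent is not compact.

We apply $\nabla$ again to the target of $\nabla$, repeat this indefinitely, and put a rapidly growing mass of alternating sign on the successive stages. Then the kernel disappears, while both arguments of [Arh] survive.

To state the result, fix sections $X_1,\dots,X_m$ of $H$ such that $\sum_j|X_jf|^2$ is the squared norm of $df|_H$. Let $\mathcal E$ be a separable Hilbert space with an orthonormal basis. By a *horizontal operator* we mean a selfadjoint operator on $L^2(M,\mathcal E)$ of the form
$$D=\sum_{j=1}^mA_jX_j+V, \tag{1.2}$$
where:

- the $A_j$ are bounded operators on $\mathcal E$;
- $V$ is a matrix of smooth functions with finitely many nonzero entries in each row and column;
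- the smooth sections with finitely many nonzero coordinates form a core.

Such an operator satisfies Connes' order one condition $[[D,f],g]=0$.

We prove in Theorem 7.1 that **every class of $K_0(M)$ or $K_1(M)$ is represented by a horizontal operator** such that
$$\|[D,f]\|=\operatorname{Lip}_d(f)\quad(f\text{ real}),\qquad c\Lambda^Q\le N_D(\Lambda)\le\Lambda^Q\mathrm e^{C\sqrt{\log\Lambda}}\quad(\Lambda\text{ large}). \tag{1.3}$$
Thus $d_D=d$ and $\dim D=Q$. In particular this applies to the fundamental class of a spin$^c$ Carnot manifold.

We also show that two features of this result are forced when $H\ne TM$. The space $\mathcal E$ must be infinite-dimensional (Theorem 8.2), and no horizontal operator satisfies $N_D(\Lambda)=O(\Lambda^Q)$ (Remark 8.3).

**Structure of the paper.** Sections 2 and 3 collect the tools. Section 4 introduces the basic operator, which already satisfies (1.3) but has class zero. Section 5 localizes it near a point. Section 6 represents K-homology classes by band matrices, and Section 7 uses these matrices as potentials. Section 8 treats bundles of finite rank, and Section 9 lists some remaining questions.

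## 2 Preliminaries on operator theory

**Counting eigenvalues.** By the min-max principle, $N_D(\Lambda)$ is the largest dimension of a subspace of $\operatorname{dom}D$ on which $\|Du\|\le\Lambda\|u\|$. So if two selfadjoint operators $D,D'$ have the same domain, then $N_D(\Lambda)\le N_{D'}(C\Lambda)$ for $\Lambda\ge1$. If $K$ is a Hilbert–Schmidt operator and $\|Ku\|\ge\frac12\|u\|$ on a subspace $E$, then
$$\dim E\le4\|K\|_{S^2}^2. \tag{2.1}$$

**K-homology.** We refer to [HiR] and [Bla]. Given a unital representation of $C(M)$, a *cycle* is a bounded selfadjoint Fredholm operator $F$ which commutes with $C(M)$ modulo compact operators. In the even case the space is graded and $F$ is odd. We treat the two parities together.

A cycle has a class $[F]\in K_*(M)$. This class is zero if $F$ is invertible and commutes with $C(M)$. The class of a spectral triple is $[D]=[\frac2\pi\arctan D]=[\operatorname{sgn}D]$.

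Kasparov's homotopy invariance gives $[F_0]=[F_1]$ for a bounded, strongly continuous path of cycles under two conditions. The commutators $[F_t,f]$ must be norm continuous in $t$. Moreover $F_t^2+K_t\ge c>0$ for a norm continuous path of compact operators $K_t$.

The first lemma is a version of the positivity criteria of Connes and Skandalis [CoS] and Kucerovsky [Kuc].

**Lemma 2.1.** *Let $D$ define a spectral triple and let $J$ be a cycle on the same space. If $\operatorname{Re}\langle Du,Ju\rangle\ge-C\|u\|^2$ on $\operatorname{dom}D$, then $[D]=[J]$.*

*Proof.* The operator $F=\frac2\pi\arctan D$ is the strong limit of $\frac1\pi\int_{1\le|s|\le R}(D-\mathrm is)^{-1}ds$. If $w=(D-\mathrm is)^{-1}u$, then
$$\operatorname{Re}\langle w,Ju\rangle=\operatorname{Re}\langle Jw,Dw\rangle\ge-C\|w\|^2.$$
Since $\int_{|s|\ge1}(D^2+s^2)^{-1}ds$ is compact, we get $FJ+JF\ge0$ modulo compact operators. So the segment from $F$ to $J$ consists of cycles. ∎

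**Lemma 2.2.** *Let $E\colon\mathcal K\to\mathcal H$ be an isometry, preserving the gradings if any, which intertwines two representations of $C(M)$ modulo compact operators. Let $F$ be a cycle on $\mathcal H$ commuting with $EE^*$, and let $A$ be a cycle on $\mathcal K$. Then $F'=F(1-EE^*)+EAE^*$ is a cycle and*
$$[F']-[F]=[A]-[E^*FE].$$

*Proof.* The selfadjoint unitary $U=\begin{bmatrix}1-EE^*&E\\E^*&0\end{bmatrix}$ commutes with $C(M)$ modulo compact operators. It conjugates $F\oplus A$ to $F'\oplus E^*FE$. Conjugation by $\exp(\mathrm i\pi t(1-U)/2)$ gives a homotopy. ∎

## 3 Background on Carnot manifolds

Fix a smooth positive density $\mu$. The fields $X_j$ exist: embed $H$ isometrically in a trivial bundle and project the canonical basis. Put
$$\nabla f=(X_1f,\dots,X_mf),\qquad\Delta=\sum_jX_j^*X_j,$$
and let $p_t$ be the kernel of $\mathrm e^{-t\Delta}$. Scalar products are linear in the first variable. Implicit constants depend only on the fixed data, unless a subscript says otherwise.

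**Balls.** The space $(M,d)$ is geodesic. By [NSW],
$$\mu(B(x,r))\approx r^Q,\qquad0<r\le1. \tag{3.1}$$
The same paper gives the ball-box estimate. Suppose that the velocity of a path on $[0,1]$ is $\sum_jv_j$, with $v_j\in H^j$ and $|v_j|\lesssim r^j$. Then its endpoints are at distance $\lesssim r$.

Jerison's Poincaré inequality [Jer] says that, with $h_B$ the mean of $h$ on $B=B(x,r)$,
$$\|h-h_B\|_{L^2(B)}\lesssim r\|\nabla h\|_{L^2(B(x,2r))},\qquad0<r\le4. \tag{3.2}$$

**The subelliptic Laplacian.** By Rothschild and Stein [RoS], $\Delta$ is hypoelliptic, also after adding a smooth potential, and
$$\sum_{i,j}\|X_iX_ju\|\lesssim\|\Delta u\|+\|u\|. \tag{3.3}$$
Let $X^\alpha$ be a product of $|\alpha|\le2$ of the fields, acting on $y$. By Jerison and Sánchez-Calle [JSC],
$$|X^\alpha p_t(y,z)|\lesssim t^{-(Q+|\alpha|)/2}\mathrm e^{-c\,d(y,z)^2/t},\qquad0<t\le1. \tag{3.4}$$
The trace of $\mathrm e^{-t\Delta}$ and Lipschitz bump functions on disjoint balls then give
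$$N_{\Delta^{1/2}}(\Lambda)\approx\Lambda^Q,\qquad\Lambda\ge1. \tag{3.5}$$

**Lipschitz functions.** A real continuous function $f$ is Lipschitz for $d$ if and only if the distribution $\nabla f$ is bounded, and then $\operatorname{Lip}_d(f)=\|\nabla f\|_\infty$. Moreover, $d(x,y)$ is the supremum of $|f(x)-f(y)|$ over the smooth real $f$ with $|\nabla f|\le1$. See [GaN] and [Has, Section 3.3].

## 4 The free Hodge–Dirac operator

Let $\mathcal F=\bigoplus_{n\ge0}(\mathbb C^m)^{\otimes n}$ be the full Fock space, with vacuum $\Omega$ and creation operators $\ell_1,\dots,\ell_m$. Put $\ell(\xi)=\sum_j\xi_j\ell_j$. Fock spaces also appear in the Hodge–Dirac operators of [ArK], as the target of a single gradient.

We write $u_n$ for the component of $u\in L^2(M,\mathcal F)$ at level $n$, and $P_{<N}$ for the projection on the levels $n<N$. At level $n$, let $\gamma=(-1)^n$ and $\mathsf m=2^{n^2}-1$. For $0<r\le1$, define
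$$\partial\overset{\rm def}{=}\sum_j\ell_jX_j,\qquad\partial^*=\sum_j\ell_j^*X_j^*,\qquad T_r\overset{\rm def}{=}\partial+\partial^*+r^{-1}\gamma\mathsf m$$
on the space $\mathcal C$ of smooth sections with finitely many nonzero levels.

The compression of $\partial+\partial^*$ to the levels 0 and 1 is (1.1). Since $\ell_i^*\ell_j=\delta_{ij}$, we have $\partial^*\partial=\Delta$ at every level. In contrast with the Clifford case, no bracket $[X_i,X_j]$ appears.

**Lemma 4.1.** *The operator $T_r$ is essentially selfadjoint on $\mathcal C$. A real function $f\in C(M)$ preserves its domain and has a bounded commutator with it if and only if $f$ is Lipschitz. In this case $\|[T_r,f]\|=2\operatorname{Lip}_d(f)$.*

*Proof.* Let $u\in\operatorname{dom}T_r^*$ and let $(J_\varepsilon)$ be scalar Friedrichs mollifiers. They commute with $\gamma\mathsf m$. Their commutators with $X_j$ and $X_j^*$ are uniformly bounded and tend strongly to 0. So $J_\varepsilon u\to u$ in graph norm.

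All $X_jJ_\varepsilon u$ are square integrable, hence so is $\mathsf mJ_\varepsilon u$. Therefore $P_{<N}J_\varepsilon u\in\mathcal C$ tends to $J_\varepsilon u$ in graph norm. This proves the first assertion.

If $f$ is Lipschitz, then $f\mathcal C\subset\operatorname{dom}T_r^*$ and $[T_r,f]=\ell(\nabla f)-\ell(\nabla f)^*$. For a unit vector $\xi$, the operator $\ell(\xi)$ is a unilateral shift with multiplicity, so $\|\ell(\xi)-\ell(\xi)^*\|=2$. This gives the norm. Conversely, applying a bounded commutator to $g\Omega$ gives $\|g\nabla f\|\le C\|g\|$ for smooth $g$, so $\nabla f$ is bounded. ∎

The next result is the basic estimate. It shows that the heat semigroup almost fixes the vectors of low energy.

**Proposition 4.2.** *Suppose $\Lambda\ge1/r$. There exist an integer $N\lesssim\sqrt{\log(2r\Lambda)}$ and a number $\rho$ with $2\Lambda\le\rho\le C^N\Lambda$ such that*
$$\big\|u-P_{<N}\mathrm e^{-\Delta/\rho^2}u\big\|\le\tfrac14\|u\|\qquad\text{whenever }\|T_ru\|\le\Lambda\|u\|.$$

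*Proof.* By density, it suffices to treat $u\in\mathcal C$ with $\|u\|=1$ and $\|T_ru\|\le2\Lambda$. Put $a_n=(2^{n^2}-1)/r$. Since $\gamma$ anticommutes with $\partial+\partial^*$,
$$\sum_na_n\|u_n\|^2=\operatorname{Re}\langle T_ru,\gamma u\rangle\le2\Lambda. \tag{4.1}$$

Take $N$ with $a_N\ge\Lambda$, and let $n<N$. The component of $T_ru$ at level $n+1$ gives
$$\partial u_n=h_n-\partial^*u_{n+2},\qquad\|h_n\|\le3a_N.$$
Applying $\partial^*$ and adding $u_n$, we obtain
$$u_n=b_n+Ru_{n+2},\qquad b_n=(1+\Delta)^{-1}(u_n+\partial^*h_n),\qquad R=-(1+\Delta)^{-1}\partial^*\partial^*. \tag{4.2}$$

Put $\|v\|_W=\|(1+\Delta)^{1/2}v\|$. Since $(1+\Delta)^{-1/2}\partial^*$ is a contraction, we have $\|b_n\|_W\le4a_N$ and $\|Rv\|_W\le\|\partial^*v\|\lesssim\|v\|_W$. Moreover, $R$ is bounded on $L^2(M,\mathcal F)$, because its adjoint $-\partial\partial(1+\Delta)^{-1}$ is bounded by (3.3).

Iterate (4.2) until the index reaches $N$ or $N+1$. With (4.1), this gives $u_n=u_n'+u_n''$, where
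$$\|u_n'\|_W\le C^Na_N,\qquad\|u_n''\|\le C^N(\Lambda/a_N)^{1/2}.$$
The operator $1-\mathrm e^{-\Delta/\rho^2}$ is a contraction, and $\|(1-\mathrm e^{-\Delta/\rho^2})v\|\le\rho^{-1}\|v\|_W$. Sum over $n<N$ and use (4.1) for the other levels. We find a constant $C_1\ge2$ such that
$$\big\|u-P_{<N}\mathrm e^{-\Delta/\rho^2}u\big\|\le C_1^N\big(a_N/\rho+(\Lambda/a_N)^{1/2}\big).$$

Let $N$ be the least integer with $a_N\ge64C_1^{2N}\Lambda$, and let $\rho=8C_1^Na_N$. The right-hand side is then at most $\frac14$. We have $N\ge2$ and $a_N\le4^Na_{N-1}$. The minimality of $N$ now gives the stated bounds on $N$ and $\rho$. ∎

**Corollary 4.3.** *The horizontal operator $\frac12T_1$ defines a spectral triple satisfying (1.3).*

*Proof.* The first part of (1.3) is Lemma 4.1. By (2.1), Proposition 4.2 and (3.4),
$$N_{T_1}(\Lambda)\le4(m+1)^N\operatorname{Tr}\mathrm e^{-2\Delta/\rho^2}\lesssim(m+1)^N\rho^Q.$$
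The lower bound follows from $\|T_1(g\Omega)\|=\|\nabla g\|$ and (3.5). ∎

**Remark 4.4.** Lemma 4.1 and Proposition 4.2 use only Hörmander's condition. So for any Hörmander family on a closed connected manifold, $\frac12T_1$ recovers the control distance and has the same spectral dimension as $\Delta^{1/2}$. Its class is zero, by Lemma 2.1 with $J=\gamma$.

## 5 Operators localized at a point

We now modify $T_r$ so that it has one isolated small eigenvalue, with an eigenvector concentrated near a given point. The method is a deformation in the manner of Witten [Wit].

Fix $x\in M$, $0<r\le1$ and $0<\delta\le1$. Constants in this section are uniform in these parameters. Put
$$\phi\overset{\rm def}{=}r^{-1}\mathrm e^{-r^2\Delta}d(x,\cdot)\ge0.$$
We use (3.4), (3.1) and $\mathrm e^{-t\Delta}1=1$, subtracting $d(x,y)$ under the integral which defines $\phi(y)$. This gives
$$|\phi-d(x,\cdot)/r|\lesssim1,\qquad|X_i\phi|\lesssim r^{-1},\qquad|X_iX_j\phi|\lesssim r^{-2}. \tag{5.1}$$
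Hence $\|\mathrm e^{-\phi}\|^2\approx\|\mathrm e^{-\phi/2}\|^2\approx r^Q$. Define
$$\psi=\mathrm e^{-\phi}/\|\mathrm e^{-\phi}\|,\qquad\nabla_\phi g=\nabla g+g\nabla\phi=\psi\nabla(g/\psi).$$

**Lemma 5.1.** *For smooth $g$, we have $\operatorname{dist}(g,\mathbb C\psi)\lesssim r\|\nabla_\phi g\|$.*

*Proof.* Put $h=g/\psi$. Let $\mathcal N$ be a maximal $r$-separated set containing $x$. For $y\in\mathcal N$, let
$$\epsilon_y=r\,\mathrm e^{-d(x,y)/r}\|\nabla h\|_{L^2(B(y,8r))}.$$
By bounded overlap, $\sum_y\epsilon_y^2\lesssim r^2\|\mathrm e^{-\phi}\nabla h\|^2$.

Following a geodesic from $y$ to $x$, choose $y=y_0,\dots,y_n=x$ in $\mathcal N$ with
$$d(y_i,y_{i+1})\le3r,\qquad d(y,y_i)\le(i+1)r,\qquad d(x,y_i)\le d(x,y)-(i-1)r.$$
Applying (3.2) on the balls $B(y_i,4r)$ and using (3.1), we get
$$\mathrm e^{-d(x,y)/r}\|h-h_{B(x,r)}\|_{L^2(B(y,r))}\lesssim\sum_{i=0}^n\mathrm e^{-i}\epsilon_{y_i}.$$
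For fixed $i$, the map $y\mapsto y_i$ is at most $C(i+1)^Q$-to-one. Minkowski's inequality in $\ell^2(\mathcal N)$ gives $\|\mathrm e^{-\phi}(h-h_{B(x,r)})\|\lesssim r\|\mathrm e^{-\phi}\nabla h\|$, which implies the claim. ∎

Let $P_0$ be the projection on level 0. Put $Z=\ell(\nabla\phi)P_0$, $U=\delta\mathrm e^{\phi/2}$ and
$$S\overset{\rm def}{=}T_r+Z+Z^*+r^{-1}\gamma U.$$
This is a selfadjoint perturbation of $T_r$ by a bounded smooth potential.

**Proposition 5.2.** *There exist $\kappa,\delta_0>0$ such that the following assertions hold for $\delta\le\delta_0$.*

1. *We have $\operatorname{Re}\langle Su,\gamma u\rangle\ge0$ on $\operatorname{dom}S$, and $|S|\ge\delta/r$.*
2. *We have $N_S(\kappa/r)=1$. The corresponding eigenvalue $\lambda$ and a suitable unit eigenvector $\Psi$ satisfy*
$$|\lambda|\lesssim\delta/r,\qquad\|\Psi-\psi\Omega\|\lesssim\sqrt\delta,\qquad\|d(x,\cdot)\Psi\|\lesssim r.$$
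3. *If $\Lambda\ge1/r$, then $N_S(\Lambda)\lesssim_\delta(r\Lambda)^Q\mathrm e^{C\sqrt{\log(2r\Lambda)}}$.*

*Proof.* We prove the inequalities for $u\in\mathcal C$, and they extend by density.

1. The operator $B=\partial+\partial^*+Z+Z^*$ anticommutes with $\gamma$. So
$$\langle(\mathsf m+U)u,u\rangle=r\operatorname{Re}\langle Su,\gamma u\rangle\le r\|Su\|\|u\|. \tag{5.2}$$
Since $U\ge\delta$, the first assertion follows.

2. We have $2\operatorname{Re}\langle Bu,\gamma Uu\rangle=\langle\gamma[U,B]u,u\rangle$, and the pointwise norm of $[U,B]$ is $\lesssim U/r$. Pairing $Su$ with $\gamma Uu$ gives
$$\|Uu\|^2\le r\|Su\|\|Uu\|+C\langle Uu,u\rangle.$$
Together with (5.2), this yields
$$\|Uu\|+\|u-u_0\|\lesssim\eta(u),\qquad\eta(u)^2\overset{\rm def}{=}r^2\|Su\|^2+r\|Su\|\|u\|. \tag{5.3}$$

At level 0, let
$$\mathcal L=\nabla_\phi^*\nabla_\phi=\Delta+|\nabla\phi|^2+(\Delta\phi).$$
Its potential is $O(r^{-2})$ by (5.1). Let $g$ be smooth and orthogonal to $\psi$. By Lemma 5.1 and hypoellipticity, there is a smooth $z$ with $r^2\mathcal Lz=g$ and $\|z\|\lesssim\|g\|$. Then $r^2\|\Delta z\|\lesssim\|g\|$. By (3.3) and (5.1), the section $h=r\nabla_\phi z$ at level 1 satisfies $\|h\|+r\|\partial h\|\lesssim\|g\|$.

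The component of $Su$ at level 1 gives $r\nabla_\phi u_0=r(Su)_1+(1+U)u_1-r\partial^*u_2$. Therefore
$$|\langle u_0,g\rangle|=|\langle r\nabla_\phi u_0,h\rangle|=\big|\langle r(Su)_1+(1+U)u_1,h\rangle-\langle u_2,r\partial h\rangle\big|\overset{(5.3)}{\lesssim}\eta(u)\|g\|.$$
We conclude that
$$\operatorname{dist}(u,\mathbb C\psi\Omega)\lesssim\eta(u). \tag{5.4}$$

For small $\kappa$, it follows that the spectral subspace for $[-\kappa/r,\kappa/r]$ contains no nonzero vector orthogonal to $\psi\Omega$. Its dimension is thus at most 1. On the other hand, $\|S(\psi\Omega)\|=r^{-1}\|U\psi\|\lesssim\delta/r$. So for small $\delta$ the dimension is 1 and $|\lambda|\lesssim\delta/r$.

Now (5.4) gives the estimate of $\Psi-\psi\Omega$. Finally (5.2) gives $\int\mathrm e^{\phi/2}|\Psi|^2d\mu\lesssim1$, which implies the last estimate.

3. Suppose $\|Su\|\le\Lambda\|u\|$. By (5.3), $\|Uu\|\lesssim r\Lambda\|u\|$. Hence $\|T_ru\|\le C\Lambda\|u\|$. Let $N$ and $\rho$ be given by Proposition 4.2 for $C\Lambda$.

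Let $\chi$ be the indicator function of $B(x,R_0r)$, where $R_0=C'\log(2r\Lambda/\delta)$. If $C'$ is large, the bound on $Uu$ gives $\|(1-\chi)u\|\le\frac14\|u\|$. Thus $\|\chi P_{<N}\mathrm e^{-\Delta/\rho^2}u\|\ge\frac12\|u\|$, and
$$N_S(\Lambda)\overset{(2.1)}{\le}4(m+1)^N\int\chi(y)\,p_{2/\rho^2}(y,y)\,d\mu(y)\overset{(3.4)}{\lesssim}(m+1)^N(R_0r\rho)^Q.$$
The bounds on $N$ and $\rho$ finish the proof. ∎

## 6 Discrete models of K-homology classes

Let $\frac12\le\theta<1$ and $r_k=\theta^k$. Let $\mathcal V_k$ be a maximal $r_k$-separated subset of $M$, and let $\mathcal V=\bigsqcup_{k\ge0}\mathcal V_k$. An element $v\in\mathcal V_k$ has a position $x_v$, a generation $k$ and a radius $r_v=r_k$.

Given $R$, we call $v$ and $v'$ *neighbours* if their generations differ by at most 1 and $d(x_v,x_{v'})\le R\max(r_v,r_{v'})$. By (3.1), the number of neighbours of a vertex is bounded.

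**Definition 6.1.** A *discrete model* consists of $\theta$, $R$, a nonzero Hilbert space $\mathcal K=\bigoplus_v\mathcal K_v$, a selfadjoint unitary $\sigma$ preserving each $\mathcal K_v$, and a bounded selfadjoint operator $A$ on $\mathcal K$. In the even case, each $\mathcal K_v$ is graded and $\sigma$ and $A$ are odd. With $\mathsf r=\bigoplus_vr_v$, we require:

- (M1) $\sum_{v\in\mathcal V_k}\dim\mathcal K_v\lesssim r_k^{-Q}$;
- (M2) $A_{vv'}=0$ unless $v$ and $v'$ are neighbours;
- (M3) $A^2\ge\frac19$ modulo compact operators, and $A'\overset{\rm def}{=}\mathsf r^{-1/2}A\mathsf r^{1/2}$ satisfies $\|A'-A\|\le\frac16$.

We let $f\in C(M)$ act on $\mathcal K_v$ by the scalar $f(x_v)$. Then $A$ is a cycle.

**Proposition 6.2.** *Every class $\mathfrak a\in K_*(M)$ is the class $[A]$ of a discrete model.*

The second step of the proof is a concrete form of the passage from an asymptotic morphism to a cycle, in the spirit of [CoH]. The operator used there resembles the domain wall operators of [Kap].

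*Proof.* **Step 1: a family of Dirac operators.** Let $q\colon Y\to M$ be the sphere bundle of $TM\oplus\mathbb R^l$, with fibre $\Sigma$. We choose $l\in\{1,2\}$ so that $\dim Y$ has the parity of $\mathfrak a$.

The bundle $TY\oplus\mathbb R\cong q^*(TM\oplus TM)\oplus\mathbb R^l$ is stably complex, so $Y$ is spin$^c$. The map $q$ has a section, so $q_*$ is surjective on K-homology. By Poincaré duality [Kas], every class of this parity on $Y$ is a difference of classes of twisted spin$^c$ Dirac operators. Hence
$$-\mathfrak a=q_*[\mathscr D]$$
for a Dirac type operator $\mathscr D$ on a nonzero Clifford module $\mathfrak S\to Y$, graded in the even case. Only the symbol of $\mathscr D$ matters. The algebra $C(M)$ acts on $L^2(Y,\mathfrak S)$ through $q$.

The bundles $F^j=(dq)^{-1}H^j$, $j\ge0$, satisfy $[F^i,F^j]\subset F^{i+j}$. Put $V_0=F^0$ and $V_j=F^j\ominus F^{j-1}$. Let $\nabla^j$ be the restriction to $V_j$ of a Hermitian connection on $\mathfrak S$ which preserves the grading. Let $\mathscr D^j$ be the symmetric part of $\nabla^j$ followed by Clifford multiplication. We may assume $\mathscr D=\sum_j\mathscr D^j$. For $0<r\le1$ and $0\le\tau\le1$, put
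$$\mathscr D_{r,\tau}=\sum_jr^{\omega_j}\mathscr D^j,\qquad\omega_j=(1-\tau)j+\tau.$$

Take a local orthonormal frame $(e_a)$ adapted to the $V_j$, and put $Y_a=r^{\omega_j}\nabla_{e_a}$ if $e_a\in V_j$. The weights $\omega_j$ are nondecreasing and subadditive. So $[Y_a,Y_b]$ is a combination of the $Y_c$ and the identity with uniformly bounded coefficients. By the Clifford relations, the same is true of $\mathscr D_{r,\tau}^2-\sum_aY_a^*Y_a$. Therefore, uniformly in $r$ and $\tau$,
$$\sum_jr^{\omega_j}\|\nabla^ju\|\lesssim\|\mathscr D_{r,\tau}u\|+\|u\|. \tag{6.1}$$
Functions on $M$ are constant along $V_0$, and $\omega_j\ge1$ for $j\ge1$. For smooth $f$ on $M$, the resolvent identity and (6.1) thus give
$$\big\|(\mathscr D_{\theta r,\tau}+\mathrm i)^{-1}-(\mathscr D_{r,\tau}+\mathrm i)^{-1}\big\|\lesssim1-\theta,\qquad\big\|[(\mathscr D_{r,\tau}\pm\mathrm i)^{-1},f]\big\|\lesssim_fr. \tag{6.2}$$

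We need two more properties when $\tau=0$. First, a partition of unity and local trivializations embed $L^2(Y,\mathfrak S)$ in finitely many copies of $L^2(M\times\Sigma)$. By (6.1), the quadratic form of $r^2\Delta+\Delta_\Sigma$ on the image of $u$ is $\lesssim\|\mathscr D_{r,0}u\|^2+\|u\|^2$. The min-max principle and (3.5) give
$$N_{\mathscr D_{r,0}}(\Lambda)\lesssim r^{-Q}\Lambda^{Q+\dim\Sigma},\qquad\Lambda\ge1. \tag{6.3}$$

Second, $\exp(\mathrm it\mathscr D_{r,0})$ propagates at unit speed for the metric in which lengths in $V_j$ are multiplied by $r^{-j}$. Let $\varphi$ be a Schwartz function with compactly supported Fourier transform. By the ball-box estimate, $\varphi(\mathscr D_{r,0})$ has propagation $\lesssim_\varphi r$ over $(M,d)$.

**Step 2: a cycle of class $\mathfrak a$.** On $\mathcal H=\ell^2(\mathbb N,L^2(Y,\mathfrak S))$, let $z$ be the unilateral shift and $p_0=1-zz^*$. Put $\alpha(t)=t/(1+t^2)$ and $\beta(t)=1/(1+t^2)$. With $D_k=\mathscr D_{r_k,\tau}$, define
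$$a=\bigoplus_k\alpha(D_k),\qquad b=\bigoplus_k\beta(D_k),\qquad w=zb+1-b,$$
and, on $\mathcal H\oplus\mathcal H$,
$$W=\begin{bmatrix}a&w^*\\w&-a\end{bmatrix}=\sigma+G,\qquad\sigma=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad G=\begin{bmatrix}a&b(z^*-1)\\(z-1)b&-a\end{bmatrix}.$$
In the even case, the second copy of $\mathcal H$ has the opposite grading, so that $W$ and $\sigma$ are odd. Note that $\|W\|\le3$.

By (6.2), $z$ commutes with $a$ and $b$ up to $O(1-\theta)$. Also $a^2=b(1-b)$. Hence, up to $O(1-\theta)$, the matrix $W^2+\operatorname{diag}(0,p_0b^2)$ is diagonal and both entries are equal to
$$a^2+b^2+(1-b)^2+a(z+z^*)a\ \ge\ 1-3b(1-b)\ \ge\ \tfrac14.$$
We fix $\theta$ so close to 1 that $8(\theta^{-1/2}-1)\le\frac16$ and
$$W^2+\operatorname{diag}(0,p_0b^2)\ge\tfrac15. \tag{6.4}$$
The operator $p_0b^2$ is compact. The $k$-th entries of $[a,f]$ and $[b,f]$ are compact, norm continuous in $\tau$, and $O(r_k)$. So $W$ is a cycle whose class does not depend on $\tau$.

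We compute this class at $\tau=1$, where $D_k=r_k\mathscr D$. For $0\le s\le1$, let $W_s$ be the operator built from $D_k=sr_k\mathscr D$. It also satisfies (6.4). Put
$$W_{s,t}=W_s-t\operatorname{diag}(0,p_0\operatorname{sgn}\mathscr D),$$
and move $(s,t)$ linearly from $(1,0)$ to $(1,1)$ and then to $(0,1)$. This path is strongly continuous. Its commutators with $f$ are compact and norm continuous, since the $k$-th entries of $[a,f]$ and $[b,f]$ are now $O(sr_k)$.

All these operators commute with $\mathscr D$. On the part where $|\mathscr D|<2$, the projection $p_0$ has finite rank, so (6.4) gives the uniform Fredholm property there.

Now let $\xi=(\xi',\xi'')$ be a unit vector on which $\mathscr D=\lambda$, with $|\lambda|\ge2$, and put $\epsilon=\|W_{s,t}\xi\|$. The operator $a$ has the sign of $\lambda$. So pairing $W_{s,t}\xi$ with $(\xi',-\xi'')$ gives $t\|p_0\xi''\|^2\le\epsilon$, and then $\|W_s\xi\|\le\epsilon+\sqrt\epsilon$. Since $s=1$ or $t=1$ along the path,
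$$\tfrac15\overset{(6.4)}{\le}(\epsilon+\sqrt\epsilon)^2+\beta(s\lambda)^2\|p_0\xi''\|^2\le(\epsilon+\sqrt\epsilon)^2+\max\big(\epsilon,\tfrac1{25}\big).$$
Thus $\epsilon$ is bounded below, and the path is a homotopy.

At its end, $a=0$ and $w=z$. So $W_{0,1}$ is the direct sum of two operators. One is a unitary commuting with $C(M)$. The other is $-\operatorname{sgn}\mathscr D$, acting on the range of $p_0$ in the second copy of $\mathcal H$. Hence $[W]=-q_*[\mathscr D]=\mathfrak a$.

**Step 3: reduction to finite dimensions.** Take $\tau=0$. In $G$, replace $\alpha$ and $\beta$ by real Schwartz functions of the same parity with compactly supported Fourier transforms. We can do so with a resulting operator $G_1\neq0$ such that $\|G_1-G\|\le\frac1{20}$.

For each $k$, choose a Borel partition $(M_v)_{v\in\mathcal V_k}$ of $M$ with $M_v\subset B(x_v,r_k)$. It gives a decomposition $\mathcal H\oplus\mathcal H=\bigoplus_v\mathcal H_v$. By the propagation estimate, $G_1$ satisfies (M2) for some $R$. Put
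$$\Theta_v=(G_1^2+\sigma G_1^2\sigma)_{vv}.$$
By (6.3), $\sum_{v\in\mathcal V_k}\operatorname{Tr}\Theta_v\lesssim r_k^{-Q}$.

Let $\mathcal K_v$ be the spectral subspace of $\Theta_v$ for $[\epsilon^2,\infty)$. These spaces are invariant under $\sigma$ and the grading, and they satisfy (M1). Let $E$ be the inclusion of $\mathcal K=\bigoplus_v\mathcal K_v$ and let $P=EE^*$.

Every block of $G_1(1-P)$ has norm at most $\epsilon$, and each row and column has a bounded number of nonzero blocks. So we can choose $\epsilon$ such that $\mathcal K\ne0$ and $\|G_1-PG_1P\|\le\frac1{20}$. Put $A=E^*(\sigma+G_1)E$. Then
$$F'=\sigma(1-P)+EAE^*$$
is within $\frac1{10}$ of $W$. Since $\frac1{\sqrt5}-\frac1{10}>\frac13$, we get $A^2\ge\frac19$ modulo compact operators.

The isometry $E$ intertwines the representations modulo compact operators, because the $\mathcal K_v$ are finite-dimensional and the diameters of the $M_v$ tend to 0. Lemma 2.2 with $F=\sigma$ gives $[A]=[F']=[W]=\mathfrak a$.

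Finally, $A$ is tridiagonal with respect to the generations and $\|A\|\le4$. So $\|A'-A\|\le8(\theta^{-1/2}-1)\le\frac16$. ∎

## 7 Spectral triples and spectral dimension

**Theorem 7.1.** *Let $M$ be a Carnot manifold of Hausdorff dimension $Q$, and let $\mathfrak a$ belong to $K_0(M)$ or $K_1(M)$. There exists a horizontal operator $D$ with the following properties.*

1. *It defines a spectral triple $(C(M),L^2(M,\mathcal E),D)$ of class $\mathfrak a$.*
2. *A real function $f\in C(M)$ preserves $\operatorname{dom}D$ and has a bounded commutator with $D$ if and only if it is Lipschitz for $d$. In this case $\|[D,f]\|=\operatorname{Lip}_d(f)$. In particular $d_D=d$.*
3. *For large $\Lambda$, we have $c\Lambda^Q\le N_D(\Lambda)\le\Lambda^Q\mathrm e^{C\sqrt{\log\Lambda}}$. In particular $\dim D=Q$.*

*Proof.* Take a discrete model of $\mathfrak a$ and put $\mathcal E=\mathcal F\otimes\mathcal K$, with the grading of $\mathcal K$ in the even case. We use two parameters. First $\varepsilon$ is chosen small, and then $\delta$ is chosen small compared with $\varepsilon$.

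Let $S_v,\psi_v,\Psi_v,\lambda_v$ be the objects of Section 5 for $(x_v,r_v,\delta)$. On $L^2(M,\mathcal E)=\bigoplus_vL^2(M,\mathcal F)\otimes\mathcal K_v$, put
$$\mathbb S=\bigoplus_vS_v\otimes\sigma,\qquad\mathbb S_1=\bigoplus_vr_vS_v\otimes\sigma.$$

*The uncoupled operator.* By Proposition 5.2, $|\mathbb S|\ge\delta\mathsf r^{-1}$. So only the $O(\log\Lambda)$ generations with $r_k\ge\delta/\Lambda$ contribute to $N_{\mathbb S}(\Lambda)$. We apply part 3 of that proposition with $\Lambda/\delta$, and use (M1). Each such generation contributes
$$\lesssim_\delta r_k^{-Q}(r_k\Lambda)^Q\mathrm e^{C\sqrt{\log(2\Lambda/\delta)}}.$$
Thus $\mathbb S$ satisfies the upper bound in 3. The lower bound follows from (3.5) and $\|S_v(g\Omega)\|\le\|\nabla g\|+C_v\|g\|$, for one $v$ with $\mathcal K_v\neq0$.

With Lemma 4.1, we see that $\mathbb S$ defines a spectral triple. Lemma 2.1 and part 1 of Proposition 5.2 give $[\mathbb S]=[\gamma\otimes\sigma]=0$.

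*The coupling.* Define an isometry $E\colon\mathcal K\to L^2(M,\mathcal E)$ by $E\xi=(\Psi_v\otimes\xi_v)_v$. It commutes with $\mathsf r$. It intertwines the representations modulo compact operators, since $\|d(x_v,\cdot)\Psi_v\|\lesssim r_v$. The projection $\Pi=EE^*$ commutes with $\mathbb S$, and
$$\|\mathbb S_1\Pi\|\lesssim\delta,\qquad|\mathbb S_1|\ge\kappa\ \text{ on }\operatorname{Ran}(1-\Pi). \tag{7.1}$$

If $v$ and $v'$ are neighbours, (5.1) and (3.1) give $\langle\psi_{v'},\psi_v\rangle\ge c_R>0$. For small $\delta$, we thus have $|\langle\Psi_{v'},\Psi_v\rangle|\ge c_R/2$. Put
$$\tilde A_{vv'}=A_{vv'}/\langle\Psi_{v'},\Psi_v\rangle$$
for neighbours, and $\tilde A_{vv'}=0$ otherwise. We regard $\tilde A$ as a constant potential on $L^2(M,\mathcal F\otimes\mathcal K)$. It is selfadjoint and $E^*\tilde AE=A$. The operators $\tilde A$ and $\tilde A'=\mathsf r^{-1/2}\tilde A\mathsf r^{1/2}$ are bounded uniformly in $\delta$. We define
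$$D\overset{\rm def}{=}\tfrac12\big(\mathbb S+\varepsilon\,\mathsf r^{-1/2}\tilde A\,\mathsf r^{-1/2}\big)$$
on $\operatorname{dom}\mathbb S\subset\operatorname{dom}\mathsf r^{-1}$. This is a symmetric operator of the form (1.2), and it is odd in the even case.

*Selfadjointness.* The map $\mathsf r$ is an isomorphism from $\operatorname{dom}\mathbb S_1$ onto $\operatorname{dom}\mathbb S$ for the graph norms. Identify $\operatorname{Ran}\Pi$ with $\mathcal K$. With respect to $\Pi$ and $1-\Pi$,
$$2D\mathsf r=\mathbb S_1+\varepsilon\tilde A'\overset{(7.1)}{=}\begin{bmatrix}\varepsilon A'+O(\delta)&O(\varepsilon)\\O(\varepsilon)&\mathbb S_1+O(\varepsilon)\end{bmatrix}.$$
For small $\varepsilon$, the lower corner is invertible and its inverse has norm at most $2/\kappa$. The Schur complement is
$$\varepsilon\big(A'+O(\delta/\varepsilon)+O(\varepsilon)\big).$$
By (M3), it is Fredholm of index 0. Hence $D\colon\operatorname{dom}\mathbb S\to L^2(M,\mathcal E)$ is Fredholm of index 0.

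By symmetry, $\ker D\subset(\operatorname{Ran}D)^\perp$, and these spaces have the same finite dimension. Adding the projection on $\ker D$ to $D$ gives a symmetric bijection, which is selfadjoint. So $D$ is selfadjoint on $\operatorname{dom}\mathbb S$.

In particular $D$ has the same cores as $\mathbb S$, so it is a horizontal operator, and it satisfies 3. The potentials commute with $C(M)$. So 2 follows from Lemma 4.1, applied in each summand, and from Section 3.

*The class.* Let $F=\operatorname{sgn}\mathbb S$ and $J=F(1-\Pi)+EAE^*$. The operator $E^*FE=\bigoplus_v(\operatorname{sgn}\lambda_v)\sigma$ has class zero, and so does $F$. By Lemma 2.2, $[J]=[A]=\mathfrak a$.

Let $u\in\operatorname{dom}\mathbb S$, and write $y=\mathsf r^{-1/2}u=E\zeta+y^\perp$ with $\Pi y^\perp=0$. Then $\mathsf r^{-1/2}Ju=Fy^\perp+EA'\zeta$. Therefore
$$\begin{aligned}2\operatorname{Re}\langle Du,Ju\rangle&=\operatorname{Re}\big\langle(\mathbb S_1+\varepsilon\tilde A)y,\ Fy^\perp+EA'\zeta\big\rangle\\&\overset{(7.1)}{\ge}\kappa\|y^\perp\|^2-C\delta\|\zeta\|^2+\varepsilon\operatorname{Re}\langle A\zeta,A'\zeta\rangle-C\varepsilon\|y^\perp\|\big(\|y^\perp\|+\|\zeta\|\big).\end{aligned}$$
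By (M3), there is a compact selfadjoint operator $K$ such that
$$\operatorname{Re}\langle A\zeta,A'\zeta\rangle\ge\tfrac12\|A\zeta\|^2-\tfrac1{72}\|\zeta\|^2\ge\tfrac1{24}\|\zeta\|^2-\langle K\zeta,\zeta\rangle\ge\tfrac1{48}\|\zeta\|^2-C\|\mathsf r^{1/2}\zeta\|^2.$$
For the last inequality, approximate $K$ in norm by its compression to finitely many generations.

We have $\|\mathsf r^{1/2}\zeta\|\le\|u\|$, and the constants do not depend on $\varepsilon$ or $\delta$. So our choice of parameters gives $\operatorname{Re}\langle Du,Ju\rangle\ge-C\|u\|^2$. Lemma 2.1 shows that $[D]=[J]=\mathfrak a$. ∎

## 8 Bundles of finite rank

Hasselmann's obstruction concerns Clifford symbols. We now allow an arbitrary Hermitian symbol. The argument combines the symmetry $x\mapsto-x$ with the classical Bott–Dirac operator.

**Lemma 8.1.** *Let $A_1,\dots,A_n$ be Hermitian $k\times k$ matrices and let $\beta_1,\dots,\beta_n$ be real linear forms on $\mathbb R^n$. For $\lambda\ge1$, put*
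$$\mathcal A=\sum_jA_j(-\mathrm i\partial_{x_j}+\lambda\beta_j).$$
*There exists $g\in C_c^\infty(\mathbb R^n,\mathbb C^k)$, supported in $\{|x|\le C\}$, such that*
$$\|g\|=1,\qquad\|\mathcal Ag\|\le C,\qquad\|dg\|\le C\lambda.$$
*The constant $C$ depends only on $n$ and on bounds for the $A_j$ and $\beta_j$.*

*Proof.* Let $\epsilon_j$ be the exterior multiplications on $\bigwedge\mathbb C^n$, and let $\Gamma=(-1)^{\deg}$. Put
$$\mathcal B=\sum_j\Big(\epsilon_j(x_j+\lambda^{-1}\partial_{x_j})+\epsilon_j^*(x_j-\lambda^{-1}\partial_{x_j})\Big).$$
Then $\mathcal B^2=|x|^2-\lambda^{-2}\sum_j\partial_{x_j}^2+\lambda^{-1}(2\deg-n)$. The kernel of $\mathcal B$ is spanned by $\mathrm e^{-\lambda|x|^2/2}$ in degree 0.

On $L^2(\mathbb R^n,\mathbb C^k\otimes\bigwedge\mathbb C^n)$, let $\mathcal P_t=t\mathcal A\Gamma+\mathcal B$ for $0\le t\le1$. The anticommutator of $\mathcal A\Gamma$ and $\mathcal B$ is $\Gamma[\mathcal A,\mathcal B]$. This is a constant matrix, bounded uniformly in $\lambda$. Hence
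$$t^2\|\mathcal Ag\|^2+\||x|g\|^2+\lambda^{-2}\|dg\|^2\le\|\mathcal P_tg\|^2+C\|g\|^2. \tag{8.1}$$

Each $\mathcal P_t$ maps the even functions of $x$ in $\operatorname{dom}\mathcal B$ to odd functions. Since $\operatorname{dom}\mathcal B$ embeds compactly in $L^2$, (8.1) shows that these restrictions form a continuous path of semi-Fredholm operators. Their index is $k$ at $t=0$. Therefore $\mathcal P_1$ has a nonzero kernel vector.

At least one of its $\mathbb C^k$-valued components $g\neq0$ satisfies
$$\|\mathcal Ag\|^2+\||x|g\|^2+\lambda^{-2}\|dg\|^2\le C\|g\|^2.$$
It remains to multiply $g$ by a cutoff equal to 1 on $\{|x|\le2\sqrt C\}$, to mollify and to normalize. ∎

**Theorem 8.2.** *Suppose $H\ne TM$, and let $n_2=\operatorname{rank}(H^2/H)\ge1$. Let $D$ be the closure of a symmetric first order differential operator with smooth coefficients, acting on a nonzero Hermitian bundle of finite rank. If $d_D\ge c\,d$ for some $c>0$, then*
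$$N_D(\Lambda)\gtrsim\Lambda^{Q+n_2}\qquad\text{for large }\Lambda.$$
*So either the resolvent of $D$ is not compact, or $\dim D\ge Q+1$.*

*Proof.* Let $\mathsf s$ be the Hermitian principal symbol of $D$. For a local unit section $e$, the formula $Zf=\langle\mathsf s(df)e,e\rangle$ defines a real vector field with $|Zf|\le\|[D,f]\|$. Its integral curves are Lipschitz for $d_D$, hence for $d$, so they are tangent to $H$. It follows that $\mathsf s$ vanishes on the annihilator of $H$. In a local unitary trivialization, we can therefore write
$$D=-\mathrm i\sum_{j=1}^nA_jZ_j+V,$$
where $(Z_j)$ is a local frame of $H$ and the $A_j$ are smooth Hermitian matrices.

For $p$ in a small compact set with nonempty interior, choose privileged coordinates $(x,y,z)$ centred at $p$ and depending smoothly on $p$; see [Bel] and [Jea]. Here $x\in\mathbb R^n$ has weight 1, $y\in\mathbb R^{n_2}$ has weight 2, and $z$ collects the coordinates of higher weight. Multiply each coordinate of weight $j$ by $\Lambda^j$.

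In the new coordinates, a fixed compact set lies in $B(p,C/\Lambda)$. On it, $\mu$ is uniformly comparable with a multiple of Lebesgue measure, and
$$A_j=A_j(p)+O(\Lambda^{-1}),\qquad Z_j=\Lambda\hat Z_j+O(1),\qquad\hat Z_j=\partial_{x_j}+\sum_l\beta_{jl}(x)\partial_{y_l}+\sum_lq_{jl}\,\partial_{z_l}.$$
The $\beta_{jl}$ are linear, the $q_{jl}$ are polynomials, and $O(1)$ is a vector field with bounded coefficients. All bounds are uniform in $p$ and $\Lambda$.

For $\nu\in\mathbb Z^{n_2}$ with $|\nu|\le\Lambda$, apply Lemma 8.1 to the matrices $A_j(p)$, with $\lambda=\Lambda$ and $\beta_j=\Lambda^{-1}\sum_l\nu_l\beta_{jl}$. Let $g_\nu$ be the resulting function. Fix a cutoff $\chi(y,z)$ equal to 1 when all its variables lie in $[0,2\pi]$, and consider
$$u=\chi(y,z)\sum_\nu c_\nu g_\nu(x)\mathrm e^{\mathrm i\nu\cdot y}.$$
We use Lebesgue measure and write $du$ for the Euclidean differential. Parseval's identity in $y$ gives
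$$\|u\|^2\approx\sum_\nu|c_\nu|^2,\qquad\Big\|\sum_jA_j(p)\hat Z_ju\Big\|\lesssim\|u\|,\qquad\|du\|\lesssim\Lambda\|u\|.$$
Hence $\|Du\|\lesssim\Lambda\|u\|$ on a space of dimension $\gtrsim\Lambda^{n_2}$ of sections supported in $B(p,C/\Lambda)$.

By (3.1), we can choose $\gtrsim\Lambda^Q$ points $p$ for which these balls are disjoint. The min-max principle concludes the proof. ∎

**Remark 8.3.** Let $D$ be a horizontal operator with $\dim\mathcal E=\infty$. If $u$ takes its values in the span of $k$ basis vectors, then $\|Du\|\le C\|\nabla u\|+C_k\|u\|$, with $C$ independent of $k$. By (3.5), $N_D(\Lambda)/\Lambda^Q\to\infty$. If $0<\dim\mathcal E<\infty$ and $H\ne TM$, the proof of Theorem 8.2 gives the same conclusion. So the upper bound in Theorem 7.1 cannot be replaced by $O(\Lambda^Q)$.

## 9 Some open problems

We do not know the slowest possible growth of $N_D(\Lambda)/\Lambda^Q$ for a horizontal operator recovering $d$. It tends to infinity by Remark 8.3, and it can be at most $\mathrm e^{C\sqrt{\log\Lambda}}$.

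Theorem 8.2 leaves open whether an operator on a bundle of finite rank can recover $d$ and have compact resolvent, with a larger spectral dimension. It also says nothing about pseudodifferential operators such as those of [GiG].

Finally, Remark 4.4 covers non-equiregular structures only for the zero class. Extending Theorem 7.1 to them would require a replacement for (6.1).
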